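\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmds}[thm]{Reminders}
\theoremstyle{remark}
\newtheorem*{note}{Note}

\def\N{\mathbb N}
\def\K{\mathbb K}
\def\fa{{\mathfrak{a}}}
\def\fb{{\mathfrak{b}}}
\def\fc{{\mathfrak{c}}}
\def\fd{{\mathfrak{d}}}
\def\fj{{\mathfrak{j}}}
\def\fm{{\mathfrak{m}}}
\def\fn{{\mathfrak{n}}}
\def\fp{{\mathfrak{p}}}
\def\fP{{\mathfrak{P}}}
\def\fQ{{\mathfrak{Q}}}
\def\fx{{\mathfrak{x}}}
\def\fy{{\mathfrak{y}}}
\def\fz{{\mathfrak{z}}}
\def\lra{\longrightarrow}

\begin{document}

\title[Big test elements from Fedder's criterion]{Big tight closure test
elements\\ from Fedder's criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

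\subjclass[2020]{Primary 13A35; Secondary 13F40, 13H10}


\keywords{Prime characteristic, tight closure, big test element,
excellent ring, Fedder's criterion, Gorenstein ring, weakly $F$-regular
ring.}

\begin{abstract}
Let $R$ be an excellent ring of prime characteristic $p$, and let $c$ be
an element, in no minimal prime ideal of $R$, for which $R_c$ is
Gorenstein and weakly $F$-regular. R.~Y.~Sharp proved that a power of $c$
is a big test element in three cases: when $R$ is a quotient of an
excellent regular ring with intersection-flat Frobenius, when $R$ is
$F$-pure, and when $R$ is local. We give one short argument for all three.
Its only inputs are the flatness of Frobenius on a regular ring, Cohen's
Structure Theorem, and textbook facts about Gorenstein rings and flat
maps. Neither the Gamma construction nor the theory of modules over the
Frobenius skew polynomial ring is needed.
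\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{\it Introduction}

The purpose of this paper is to give a short proof of a theorem of
R.~Y.~Sharp \cite{Sha12} that supplies big test elements for tight
closure.

All rings are commutative, Noetherian and of prime characteristic $p$, and
$R$ always denotes such a ring. The letters $q$, $q'$, $q_0$ stand for
powers of $p$, including $p^0=1$. We write $R^\circ$ for the set of
elements of $R$ that lie in no minimal prime ideal, $R_c$ for $R[1/c]$,
and $\fb^{[q]}$ for the ideal generated by the $q$th powers of the
elements of an ideal $\fb$. The positive and the non-negative integers are
denoted by $\N$ and $\N_0$.

Extension of scalars along $r\mapsto r^q$ turns an $R$-module $M$ into an
$R$-module $F^q_R(M)$, and we write $m^q$ for the element $1\otimes m$ of
$F^q_R(M)$. Following M.~Hochster and C.~Huneke \cite{HH90}, the {\em
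tight closure\/} $0^*_M$ consists of the $m\in M$ for which there is a
$d\in R^\circ$ with $dm^q=0$ for all large $q$. An element $c\in R^\circ$
is a {\em big test element\/} if $cm^q=0$ for all $R$-modules $M$, all
$m\in 0^*_M$ and all $q$.

The ring $R$ is {\em weakly $F$-regular\/} if $0^*_{R/\fb}=0$ for each
ideal $\fb$. It is {\em $F$-pure\/} if $m\mapsto m^p$ is injective on each
$R$-module, and it satisfies $(R_0)$ if its localizations at minimal
primes are fields. The Frobenius homomorphism of a regular ring $S$ is {\em
intersection-flat\/} if $F^p_S$ preserves arbitrary intersections of
submodules of a finitely generated module.

Hochster and Huneke obtained the following by reducing to $F$-finite
rings, by means of their Gamma construction.

\begin{thm}[M. Hochster and C. Huneke {\cite[Theorem (6.1)]{HH94}}]
\label{HH}
Let $R$ be reduced and of finite type over an excellent local ring, and
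let $c\in R^\circ$. If $R_c$ is Gorenstein and weakly $F$-regular, then a
power of $c$ is a test element for finitely generated modules.
\end{thm}

Sharp, building on his work on $F$-pure rings in \cite{Sha10}, proved the
next theorem without that construction.

\begin{thm}[R. Y. Sharp {\cite[Theorems 8.4, 10.2, Corollary 8.6]{Sha12}}]
\label{main}
Let $R$ be an excellent ring satisfying $(R_0)$, and assume one of the
following:
\begin{enumerate}
\item[(i)] $R$ is a quotient of an excellent regular ring of
characteristic $p$ whose Frobenius homomorphism is intersection-flat;
\item[(ii)] $R$ is $F$-pure;
\item[(iii)] $R$ is local.
\end{enumerate}
Then big test elements for $R$ exist. More precisely, let $c\in R^\circ$
be any element with $R_c$ Gorenstein and weakly $F$-regular. Then a power
of $c$ is a big test element, and in case {\rm (ii)} so is $c$.
\end{thm}

Sharp's proof develops graded annihilators and an embedding theorem for
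modules over the Frobenius skew polynomial ring. It also calls on the
Hartshorne--Speiser--Lyubeznik Theorem, on a lemma of Lyubeznik and Smith
that rests on N\'eron desingularization, and on theorems of Smith and of
Aberbach. The local case is treated twice, since the test elements found
when $R_c$ is regular are needed to pass to the completion in general.
None of these steps occurs below.

Our argument is as follows, when $R=S/\fa$ with $S$ regular. A relation
$dm^q=0$ in any module forces
\[
d(\fa^{[q]}:\fa)\subseteq(0:_Sm)^{[q]}.
\]
The left side does not involve $m$. We may therefore intersect the
annihilators $(0:_Sm)$ over all $m$, in all modules, that satisfy the
relation for every $q\ge q_0$. By Fedder's criterion the intersection
contains a power of $c$. The exponent depends on $d$ and $q_0$, and a
halving argument removes this dependence.

We use intersection-flatness only for ideals. In the terminology of
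R.~Datta, N.~Epstein, K.~Schwede and K.~Tucker \cite{DEST}, a regular ring
$S$ is {\em Frobenius Ohm--Rush\/} if
\begin{equation}\label{OR}
{\textstyle\bigcap_\lambda\fb_\lambda^{[q]}
=\left(\bigcap_\lambda\fb_\lambda\right)^{[q]}}
\end{equation}
for every family of ideals of $S$ when $q=p$, and hence, by iteration, for
every $q$. This holds if the Frobenius homomorphism is intersection-flat.
Cases (i) and (iii) are instances of the following statement, which is
Theorem~\ref{ff} below and which contains \cite[Corollary 10.4]{Sha12}.
Case (ii) takes one further paragraph.

\vspace{0.1in}

\noindent{\bf Theorem.} {\it Let $R\lra R'$ be faithfully flat with
regular fibres, where $R'$ is a quotient of a regular Frobenius Ohm--Rush
ring. If $c\in R^\circ$ and $R_c$ is Gorenstein and weakly $F$-regular,
then a power of $c$ is a big test element for $R$.}

\vspace{0.1in}

The ingredients have a history. The idea of combining the ideal
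$(\fa^{[p]}:\fa)$ with \eqref{OR} to find test elements comes from
M.~Katzman \cite{Kat08} and Sharp \cite{Sha12}, and the passage to $R'$
and the local treatment of (ii) follow Sharp. Lemmas~\ref{socle}
and~\ref{ascent} are versions of arguments in \cite[\S\S4, 7]{HH94} and
\cite{Abe01}. Lemma~\ref{fedder} is half of R.~Fedder's criterion
\cite[Theorem 1.12]{Fed83}, with a multiplier as in D.~Glassbrenner's
\cite{Gla96}, and Lemma~\ref{series} is due to Katzman. Lemma~\ref{halve}
adapts the device used for $F$-finite rings in \cite[Theorem 3.4]{HH89}.
All of these lemmas are proved here. The authors of \cite{DEST} announce
that reduced quotients of excellent regular Frobenius Ohm--Rush rings have
test elements; we have not seen that proof, and claim no priority for the
weaker hypothesis. The contribution of this paper is the direct route
through Proposition~\ref{key}.

\section{\it Purity along an element}

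In this section we put the hypothesis on $R_c$ into a form that survives
localization and completion. A {\em parameter ideal\/} of a local ring
means an ideal generated by a full system of parameters.

\begin{rmds}\label{rem}
The following facts are standard.
\begin{enumerate}
\item[(i)] The functor $F^q_R$ commutes with direct limits. We have
$(rm)^q=r^qm^q$ and $F^q_R(R/\fb)=R/\fb^{[q]}$. Also
$F^{q'}_R(F^q_R(M))=F^{qq'}_R(M)$, with $(m^q)^{q'}=m^{qq'}$.

\item[(ii)] For a homomorphism $R\lra R'$, we have
$F^q_{R'}(R'\otimes_RM)=R'\otimes_RF^q_R(M)$, with
$(1\otimes m)^q=1\otimes m^q$. Thus
$F^q_{R/\fa}(M)=F^q_R(M)/\fa F^q_R(M)$ for an $R/\fa$-module $M$. If $M$
is a module over a ring of fractions $W^{-1}R$, then $W$ acts invertibly
on $F^q_R(M)$, and so $F^q_{W^{-1}R}(M)=F^q_R(M)$.

\item[(iii)] If $S$ is regular, then $F^q_S$ is exact (E.~Kunz
\cite{Kun69}). Hence, for an element $m$ of an $S$-module $M$ and an ideal
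$\fa$,
\[
(0:_Sm^q)=(0:_Sm)^{[q]},\qquad F^q_S(0:_M\fa)=(0:_{F^q_S(M)}\fa^{[q]}).
\]

\item[(iv)] Let $(A,\fm)$ be Gorenstein and local, with system of
parameters $z_1,\ldots,z_n$ generating $\fz$. The injective envelope $E$
of $A/\fm$ is $\varinjlim_tA/(z_1^t,\ldots,z_n^t)$, where the transition
maps are multiplication by $z_1\cdots z_n$ and are injective; see
\cite[\S3.5]{BH}. Applying $F^q_A$ gives the corresponding direct system
for $z_1^q,\ldots,z_n^q$. So $F^q_A(E)\cong E$, and the embedding
$A/\fz\lra E$ induces an embedding $A/\fz^{[q]}\lra F^q_A(E)$.

\item[(v)] Let $(A,\fm)\lra B$ be a flat local homomorphism of local
rings. Then $\dim B=\dim A+\dim B/\fm B$. If $A$ and $B/\fm B$ are
Gorenstein, so is $B$. If $y_1,\ldots,y_s\in B$ form a regular sequence on
$B/\fm B$, then $B/(y_1,\ldots,y_s)$ is faithfully flat over $A$. See
\cite[Theorems 15.1, 23.4 and Corollary to Theorem 22.5]{Mat86}.
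\end{enumerate}
\end{rmds}

\begin{defi}\label{pure}
Let $d\in R$. We call $R$ {\em $(d,q)$-pure\/} if $dm^q\ne0$ for each
non-zero element $m$ of each $R$-module. (Compare `$F$-pure along $d$' in
\cite{DS16}, and the purity exponents of \cite{HY}.) Thus $F$-pure means
$(1,p)$-pure. By \ref{rem}(ii), the property passes to rings of fractions.
\end{defi}

\begin{lem}\label{socle}
Let $(A,\fm)$ be a Gorenstein local ring, $\fz$ a parameter ideal,
$u\in(\fz:\fm)\setminus\fz$ and $d\in A$. Then $A$ is $(d,q)$-pure if and
only if $du^q\notin\fz^{[q]}$.
\end{lem}

\begin{proof}
For `only if', consider $u+\fz\in A/\fz$. Conversely, suppose that
$du^q\notin\fz^{[q]}$, and let $\eta$ be the image of $u+\fz$ in the
module $E$ of \ref{rem}(iv). Then $\fm\eta=0$ and $d\eta^q\ne0$. If
$0\ne m\in M$, there is a homomorphism $Am\lra E$ taking $m$ to $\eta$,
and it extends to $M$ because $E$ is injective. The induced map
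$F^q_A(M)\lra F^q_A(E)$ takes $dm^q$ to $d\eta^q$, so $dm^q\ne0$.
\end{proof}

\begin{lem}\label{ascent}
Let $R\lra R'$ be flat with regular fibres, and let $c\in R$ be such that
$R_c$ is Gorenstein and weakly $F$-regular. Let $d\in R^\circ$, and let
$\fP$ be a prime ideal of $R'$ that does not contain the image of $c$.
Then $R'_\fP$ is $(d,q)$-pure for infinitely many $q$.
\end{lem}

\begin{proof}
After inverting $c$, we may assume that $R$ is Gorenstein and weakly
$F$-regular. Let $\fp$ be the contraction of $\fP$ to $R$, and let
$\fm\supseteq\fp$ be a maximal ideal. Choose a parameter ideal $\fz$ of
$R_\fm$, with contraction $\fj$ to $R$, and choose $u\in R$ with
$u/1\in(\fz:\fm R_\fm)\setminus\fz$. Since $u\notin\fj$, weak
$F$-regularity gives infinitely many $q$ with $du^q\notin\fj^{[q]}$. Fix
one. The ideal $\fj^{[q]}$ is $\fm$-primary, so
$du^q/1\notin\fj^{[q]}R_\fm=\fz^{[q]}$. By Lemma~\ref{socle}, $R_\fm$ is
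$(d,q)$-pure, and therefore so is its localization $A:=R_\fp$.

Put $B:=R'_\fP$. Let $\fx$ be a parameter ideal of $A$ and let
$v\in(\fx:\fp A)\setminus\fx$; then $dv^q\notin\fx^{[q]}$ by
Lemma~\ref{socle}. Let $\fy\subseteq B$ be generated by lifts of a regular
system of parameters of $B/\fp B$. By \ref{rem}(v), the ring $B$ is
Gorenstein, $\fx B+\fy$ is a parameter ideal, and both $B/\fy$ and
$B/\fy^{[q]}$ are faithfully flat over $A$. Hence
\[
v\notin\fx B+\fy\qquad\text{and}\qquad
dv^q\notin\fx^{[q]}B+\fy^{[q]}=(\fx B+\fy)^{[q]}.
\]
The maximal ideal $\fp B+\fy$ of $B$ multiplies $v$ into $\fx B+\fy$. So
$B$ is $(d,q)$-pure, by Lemma~\ref{socle} once more.
\end{proof}

\section{\it An annihilator that serves all modules}

We now work over a regular ring. The first lemma detects purity there by a
condition on ideals.

\begin{lem}[Compare Fedder {\cite[Theorem 1.12]{Fed83}}]\label{fedder}
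Let $(S,\fn)$ be a regular local ring, $\fa$ a proper ideal and $d\in S$.
If $d(\fa^{[q]}:\fa)\subseteq\fn^{[q]}$, then $S/\fa$ is not $(d,q)$-pure.
\end{lem}

\begin{proof}
Let $E$ be the injective envelope of $S/\fn$ over $S$, let
$M:=(0:_E\fa)$, and let $\eta\in M$ have annihilator $\fn$. By
\ref{rem}(iii),(iv), the module $L:=F^q_S(M)$ is isomorphic to
$(0:_E\fa^{[q]})$, and so is injective over $T:=S/\fa^{[q]}$.

Put $\fc:=(\fa^{[q]}:\fa)$, and let $a_1,\ldots,a_t$ generate $\fa$. Then
$1\mapsto(a_1,\ldots,a_t)$ embeds the $T$-module $S/\fc$ in $T^t$. Since
$d\fc\subseteq\fn^{[q]}$ annihilates $\eta^q\in L$, there is a
homomorphism $S/\fc\lra L$ with $1\mapsto d\eta^q$. Extending it to $T^t$,
we find that $d\eta^q\in\fa L$. Thus $d\eta^q$ is zero in
$F^q_{S/\fa}(M)=L/\fa L$, although $\eta\ne0$.
\end{proof}

\begin{prop}\label{key}
Let $R\lra R'$ be flat with regular fibres, where $R'=S/\fa$ and $S$ is
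regular and Frobenius Ohm--Rush. Let $c\in R$ be such that $R_c$ is
Gorenstein and weakly $F$-regular, and fix $d\in R^\circ$ and $q_0$.

Then there is an $N\in\N$ with the following property. Whenever an element
$m$ of an $R$-module $M$ satisfies $dm^q=0$ for all $q\ge q_0$, we have
\[
1\otimes c^Nm^{q'}=0\quad\text{in }R'\otimes_RF^{q'}_R(M)
\quad\text{for all }q'.
\]
\end{prop}

\begin{proof}
Call an element $m$ of an $R$-module {\em admissible\/} if $dm^q=0$ for
all $q\ge q_0$. If $m$ is admissible then so is each $m^{q'}$, so we need
only treat $q'=1$. We use the letters $c,d$ also for lifts to $S$ of their
images in $R'$.

Let $m\in M$ be admissible, put $M':=R'\otimes_RM$ and $m':=1\otimes m$,
and let $q\ge q_0$. By \ref{rem}(ii), the element $d(m')^q$ of $F^q_S(M')$
lies in $\fa F^q_S(M')$. As $\fa^{[q]}$ annihilates $F^q_S(M')$, the ideal
$(\fa^{[q]}:\fa)$ annihilates $d(m')^q$. So \ref{rem}(iii) gives
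\[
d(\fa^{[q]}:\fa)\subseteq(0:_Sm')^{[q]}.
\]
Let $\fb\supseteq\fa$ be the intersection of the ideals $(0:_Sm')$, as $m$
runs through the admissible elements of all $R$-modules. By \eqref{OR},
\[
d(\fa^{[q]}:\fa)\subseteq\fb^{[q]}\qquad\text{for all }q\ge q_0.
\]

Let $\fQ$ be a prime ideal of $S$ containing $\fb$. Localizing the last
inclusion at $\fQ$ and applying Lemma~\ref{fedder}, we see that
$R'_{\fQ/\fa}=S_\fQ/\fa S_\fQ$ is $(d,q)$-pure for no $q\ge q_0$. By
Lemma~\ref{ascent}, this forces $c\in\fQ$. Therefore $c^N\in\fb$ for some
$N\in\N$, and this $N$ has the required property.
\end{proof}

To apply the proposition to completions, we need the following.

\begin{lem}[M. Katzman {\cite[Proposition 5.3]{Kat08}}]\label{series}
For any field $\K$ of characteristic $p$, the regular ring
$S=\K[[X_1,\ldots,X_n]]$ is Frobenius Ohm--Rush.
\end{lem}

\begin{proof}
Fix a basis of $\K$ over $\K^p$. Let $\mathcal E$ be the set of products
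of a basis element with a monomial all of whose exponents are less than
$p$. Expressing each coefficient in the basis, we see that every $g\in S$
has a unique expansion
\[
g=\sum_{\varepsilon\in\mathcal E}\varepsilon g_\varepsilon^p
\qquad(g_\varepsilon\in S)
\]
in which each power of the maximal ideal contains all but finitely many
$g_\varepsilon$. By uniqueness, $g\mapsto g_\varepsilon$ is additive and
$(h^pg)_\varepsilon=hg_\varepsilon$ for $h\in S$. So, for an ideal $\fb$,
if $g\in\fb^{[p]}$ then every $g_\varepsilon$ lies in $\fb$. The converse
holds because $\fb^{[p]}$ is closed in the adic topology, by Krull's
Intersection Theorem. This membership criterion gives \eqref{OR} for
$q=p$.
\end{proof}

By Cohen's Structure Theorem \cite[\S\S28--29]{Mat86}, every complete
local ring of characteristic $p$ is a quotient of such a power series
ring.

\section{\it Existence of big test elements}

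It remains to make the exponent in Proposition~\ref{key} independent of
$d$ and $q_0$.

\begin{lem}\label{halve}
Let $c\in R$ and $n\in\N_0$ be such that $c^nw=0$ for every element $w$ of
an $R$-module with $w^p=0$. Let $m$ be an element of an $R$-module. If a
single power of $c$ annihilates $m^q$ for all $q$, then so does
$c^{2n+1}$.
\end{lem}

\begin{proof}
Let $k\in\N_0$ be least such that $c^km^q=0$ for all $q$, and put
$h:=\lceil k/2\rceil$. Since $ph\ge k$, we have
$(c^hm^q)^p=c^{ph}m^{pq}=0$, and hence $c^{n+h}m^q=0$, for all $q$.
Therefore $k\le n+h\le n+(k+1)/2$, that is, $k\le2n+1$.
\end{proof}

\begin{thm}\label{ff}
Let $R\lra R'$ be faithfully flat with regular fibres, where $R'$ is a
quotient of a regular Frobenius Ohm--Rush ring. If $c\in R^\circ$ and
$R_c$ is Gorenstein and weakly $F$-regular, then a power of $c$ is a big
test element for $R$.
\end{thm}

\begin{proof}
By faithful flatness, every $R$-module $M$ embeds in $R'\otimes_RM$. If
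$w^p=0$, then $w^q=0$ for all $q\ge p$. So Proposition~\ref{key}, with
$d=1$ and $q_0=p$, provides an $n$ satisfying the hypothesis of
Lemma~\ref{halve}.

Now let $M$ be any $R$-module and let $m\in0^*_M$, say $dm^q=0$ for all
$q\ge q_0$, where $d\in R^\circ$. By Proposition~\ref{key}, a single power
of $c$ annihilates all the $m^q$, and by Lemma~\ref{halve} so does
$c^{2n+1}$. As $n$ depends on neither $M$ nor $m$, the element $c^{2n+1}$
is a big test element.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $c\in R^\circ$ be such that $R_c$ is Gorenstein and weakly
$F$-regular. In case (i), apply Theorem~\ref{ff} with $R'=R$. In case
(iii), apply it with $R'=\widehat R$: the fibres are regular because $R$
is excellent, and $R'$ has the required form by Lemma~\ref{series} and
Cohen's Structure Theorem.

In case (ii), let $m\in0^*_M$ and let $\fm$ be a maximal ideal of $R$.
Proposition~\ref{key} applies, for the same reasons, to
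$R\lra\widehat{R_\fm}$. Since $\widehat{R_\fm}$ is faithfully flat over
$R_\fm$, a single power of $c$ annihilates $(m/1)^q\in F^q_R(M)_\fm$ for
all $q$. The ring $R_\fm$ is $F$-pure, so Lemma~\ref{halve} applies to it
with $n=0$, and gives $c(m/1)^q=0$ for all $q$. This holds for every
$\fm$, so $cm^q=0$ for all $q$. Thus $c$ is a big test element.

Finally, a suitable $c$ exists. As $R$ is excellent, its non-regular locus
is the closed set defined by an ideal $\fd$, and by $(R_0)$ no minimal
prime contains $\fd$. Prime avoidance gives $c\in\fd\cap R^\circ$. Then
$R_c$ is regular, and hence Gorenstein and weakly $F$-regular
\cite[\S4]{HH90}.
\end{proof}

\begin{note}
Condition $(R_0)$, and in case (i) excellence, were used only to show that
a suitable $c$ exists.
\end{note}

The same argument recovers Theorem~\ref{HH}, with big test elements. Sharp
obtained this in \cite[Theorem 10.5]{Sha12} when the residue field of the
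local ring is $F$-finite.

\begin{cor}
Let $R$ be of finite type over an excellent local ring $A$ of
characteristic $p$. If $c\in R^\circ$ and $R_c$ is Gorenstein and weakly
$F$-regular, then a power of $c$ is a big test element for $R$.
\end{cor}

\begin{proof}
The map $R\lra R':=\widehat A\otimes_AR$ is faithfully flat. It has
regular fibres, being a base change of finite type of the regular
homomorphism $A\lra\widehat A$ \cite[p.~253]{Mat80}. Also $R'$ is a
quotient of a regular ring $S=\K[[X_1,\ldots,X_n]][Y_1,\ldots,Y_l]$. The
proof of Lemma~\ref{series} applies to $S$, with the
$(X_1,\ldots,X_n)$-adic topology and with monomials in both sets of
variables. Indeed, all the terms $\varepsilon g_\varepsilon^p$ lie in the
finitely generated $\K[[X_1,\ldots,X_n]]$-module of polynomials whose
degree in the $Y_j$ is at most that of $g$, and submodules of this module
are closed. Now apply Theorem~\ref{ff}.
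\end{proof}

\end{document}
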